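# Leaper Graphs in Any Number of Dimensions

Claude

*Autonomous unpublished manuscript*

An $\{a_1,\ldots,a_d\}$-leaper moves by changing the $d$ coordinates of its position by $\pm a_1,\ldots,\pm a_d$, in any order. The nonnegative integers $a_i$ are its *legs*; they may be zero or repeated. Its graph on an $n_1\times\cdots\times n_d$ board has the cells $(x_1,\ldots,x_d)$ with $0\le x_i<n_i$ as vertices and the moves as edges.

Rhodes and Wilson [1] and Knuth [2, Theorem 1] independently proved what we shall call the *planar theorem*: If $1\le r\le s$ and $2\le m\le n$, an $\{r,s\}$-leaper has a connected graph on the $m\times n$ board exactly when $r+s$ is odd, $\gcd(r,s)=1$, $m\ge r+s$, and $n\ge 2s$. Beluhov [3, 4] has given further proofs. Knuth asked for the analog in three dimensions. The closest earlier result that we know concerns the ordinary knight $\{0,\ldots,0,1,2\}$, whose connected boards of even volume were found by Erde, Golénia, and Golénia [5] as a consequence of their work on tours. Here we determine when the graph is connected, and also when it is biconnected, for every leaper on every board in every dimension.

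The answer involves a one-dimensional graph. Let $T(n)$ have the points $0,1,\ldots,n-1$ as vertices, two points being adjacent when their distance is a leg. A zero leg puts a loop at every point. We call the edges of $T(n)$ *steps*, to distinguish them from the moves of the leaper. Every point has a step of length $a$ if $a$ is a leg and $n\ge2a$. Sides of length 1 will be ignored, since such a side either prevents all moves or can be discarded together with a zero leg.

**Theorem 1.** *Let $d\ge2$, $0\le a_1\le\cdots\le a_d$, and $2\le n_1\le\cdots\le n_d$. The graph of the $\{a_1,\ldots,a_d\}$-leaper on the $n_1\times\cdots\times n_d$ board is connected if and only if*

(i) *$a_1+\cdots+a_d$ is odd;*

(ii) *$n_i\ge2a_i$ for $1\le i\le d$;*

(iii) *$n_i>a_{i+1}$ for $1\le i<d$;*

(iv) *$T(n_1)$ is connected and not bipartite.*

Condition (iv) is a lower bound on $n_1$. Its exact value will be computed in Theorem 2.

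**Proof.** The *color* of a cell is the parity of its coordinate sum. If (i) fails, no move changes the color, so the graph is disconnected. We may therefore assume (i) while checking that the other conditions are necessary.

Suppose $n_i<2a_i$. At the cell $(\lfloor n_1/2\rfloor,\ldots,\lfloor n_d/2\rfloor)$, none of the first $i$ coordinates can change by as much as $a_i$. Fewer than $i$ legs are less than $a_i$, so this cell is isolated.

Suppose $n_i\le a_{i+1}$. Then every move uses the legs $a_1,\ldots,a_i$ in the first $i$ coordinates and the other legs in the other coordinates. One of these two groups of legs has an even sum. The parity of the corresponding sum of coordinates never changes.

A walk of the leaper projects to a walk in $T(n_1)$, so $T(n_1)$ must be connected. If $T(n_1)$ had a proper 2-coloring $\chi$, no move would change the parity of $\chi(x_1)+x_1+\cdots+x_d$. This parity is not constant on the board, as we see by varying $x_2$. Thus all four conditions are necessary.

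For the converse, write $u\sim v$ if the cells $u$ and $v$ are joined by a walk of even length. Such cells have the same color. We will prove the following statement, in which (i) is not assumed:

$$\text{If (ii), (iii), and (iv) hold, then } u\sim v \text{ whenever } u \text{ and } v \text{ have the same color.}\tag{$*$}$$

This suffices, because moves exist by (ii), and they change the color when (i) holds.

Two lemmas are needed. Borrowing an idea of Stallings [6], let us call an equivalence relation $\approx$ on $\{0,\ldots,n-1\}$ *folded* with respect to a set $A$ of lengths if

$$z\approx z'\quad\text{and}\quad |z-t|=|z'-t'|\in A\qquad\text{imply}\qquad t\approx t'.$$

**Lemma 1.** *Let $A$ be a finite set of nonnegative integers with largest element $b>0$ and greatest common divisor $g$, and let $n\ge2b$. If $\approx$ is folded with respect to $A$, then $z\approx z'$ whenever $z\equiv z'\pmod{2g}$.*

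Let $w(z)$ be the class of $z$. For each $a\in A$, every point has a step of length $a$. Hence there is an involution $\tau_a$ on the set of classes such that $w(t)=\tau_aw(z)$ whenever $|z-t|=a$.

We claim that $\tau_a$ commutes with $\tau_b$, and we may assume that $0<a<b$. If $0\le z<b-a$, we have
$$\tau_a\tau_bw(z)=w(z+a+b)=\tau_b\tau_aw(z).$$
The set of classes on which $\tau_a\tau_b$ and $\tau_b\tau_a$ agree is closed under $\tau_a$ and $\tau_b$, because these maps are involutions. So it is enough to reach $[0,b-a)$ from an arbitrary point by steps of lengths $a$ and $b$. First go down by $b$ until $z<b$. Then, as long as $z\ge b-a$, go up by $a$ and down by $b$. This proves the claim.

Extend $w$ to all integers by the rule $w(z+b)=\tau_bw(z)$. For each $a\in A$, the identity $w(z+a)=\tau_aw(z)$ holds when $0\le z<b$, and by commutativity it holds for all $z$. Thus $w(z+2a)=w(z)$ for all integers $z$ and all $a\in A$. Consequently $w$ has period $2g$, and Lemma 1 is proved.

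The second lemma extends the planar theorem to pairs of legs that violate its arithmetic conditions.

**Lemma 2.** *Let $0<r<s$, $g=\gcd(r,s)$, $m\ge r+s$, and $n\ge2s$. Consider two cells of the $m\times n$ board that differ by $(ig,jg)$. If $(r+s)/g$ is odd, the $\{r,s\}$-leaper joins them by a walk whose length has the parity of $i+j$. If $(r+s)/g$ and $i+j$ are both even, it joins them by a walk whose length has the parity of $i$. In particular, cells that are congruent modulo $2g$ are always joined by an even walk.*

By restricting both coordinates to residue classes modulo $g$ and rescaling, we may assume that $g=1$. When $r+s$ is odd, the assertion follows from the planar theorem. So let $r$ and $s$ both be odd.

The map $x\mapsto(x+r)\bmod(r+s)$ traces a cycle through the first $r+s$ points of $T(m)$, with $s$ steps of length $r$ and $r$ steps of length $s$. The translates of this cycle show that $T(m)$ is connected.

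Put $x\approx_1x'$ if $(x,y)\sim(x',y)$ for all $y$. This relation is folded with respect to $\{r,s\}$. Indeed, suppose $x\approx_1x'$ and $|x-t|=|x'-t'|$ is one of the legs. Every $y$ has a step to some $y'$ whose length is the other leg, and then
$$(t,y)\to(x,y')\sim(x',y')\to(t',y),$$
where each arrow denotes one move.

Collapse each class of $\approx_1$ to a single vertex, and merge parallel steps of equal length. The resulting graph is connected, and each vertex meets at most one edge or loop of each length. Suppose some vertex lacks one of the lengths. Then the graph is a path with at most one loop attached. A closed walk in it traverses each non-loop edge an even number of times, so it uses one of the two lengths an even number of times. But the cycle above uses both lengths an odd number of times. Therefore every class contains a point with a step of length $r$ and a point with a step of length $s$.

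Now put $y\approx_2y'$ if $(x,y)\sim(x,y')$ for all $x$. This relation is folded by the same argument as before, since any $x$ can first be replaced by a $\approx_1$-equivalent point that has the step we need. Lemma 1 gives $(x,y)\sim(x,y')$ whenever $y-y'$ is even.

Finally, a walk from $x$ to $x+i$ in $T(m)$ lifts to a leaper walk starting at $(x,y)$. Its length and its total change in $y$ both have the parity of $i$. An even walk then corrects the second coordinate. Lemma 2 is proved.

We now prove $(*)$ by induction on $d$. Notice first two consequences of (iv). The legs have greatest common divisor 1, and they include both an odd and an even number, since otherwise $T(n_1)$ would be disconnected or would be properly colored by parity. Also, $T(n)$ is connected and not bipartite for every $n\ge n_1$, being covered by overlapping translates of $T(n_1)$. Any two of its points are therefore joined by an even walk.

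Let $d=2$. If $a_1=0$, then $a_2=1$ and the graph is an ordinary grid. Otherwise $0<a_1<a_2<n_1$, and $T(n_1)$ has $2n_1-a_1-a_2$ edges. It is connected and is not a tree, so $n_1\ge a_1+a_2$. The planar theorem now gives $(*)$.

Let $d\ge3$. Write cells as $(p,z)$, where $p$ lists the first $d-1$ coordinates, and let $\mathbf 0=(0,\ldots,0)$. It suffices to establish two facts:

(A) Every cell is related by $\sim$ to some cell $(\mathbf 0,z)$.

(B) We have $(\mathbf 0,z)\sim(\mathbf 0,z+2)$ for $0\le z<n_d-2$.

Let $p^{(j)}$ be the vector $(a_1,\ldots,a_d)$ with its $j$th entry removed. By (iii) it is a legal position for the first $d-1$ coordinates. If $a_j=1$, the moves $(\mathbf 0,z)\to(p^{(j)},z+1)\to(\mathbf 0,z+2)$ prove (B). So in proving (B) we may assume that no leg equals 1.

Let us say that a coordinate *oscillates* during a walk if it goes back and forth along a single step. Oscillating coordinates return to their starting values after every even walk.

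*Case 1: $n_1\le a_d$.* Here $T(n_1)$ has no steps of length $a_d$, so the induction hypothesis applies to the first $d-1$ legs and coordinates. Letting the last coordinate oscillate by $a_d$, we obtain
$$(p,z)\sim(p',z)\qquad\text{whenever $p$ and $p'$ have the same color.}\tag1$$

Choose legs $a_i$ and $a_j$ of opposite parity, named so that $p^{(i)}$ has odd color and $p^{(j)}$ has even color. For every $z$, suitable signs give two moves
$$(p^{(i)},z)\to(\mathbf 0,z\pm a_i)\to(p^{(j)},z\pm a_i\pm a_j).$$
Together with (1), this proves (A).

For (B) we first check that $n_1\ge a_2+2$. Otherwise $n_1=a_2+1\ge3$, and $T(n_1)$ has just one step of length $a_2$ and none longer. If $a_1=0$, the point 1 is adjacent only to itself. If $a_1\ge2$, there are at most $n_1-1$ edges. Both possibilities contradict (iv).

It follows that $q+p^{(j)}$ is a legal position for every $j$, both when $q=\mathbf 0$ and when $q=(1,0,\ldots,0)$. Put $z\approx z'$ if $(p,z)\sim(p,z')$ for all $p$. Suppose $z\approx z'$ and $|z-t|=|z'-t'|=a_j$. Given $p$, choose the $q$ that has the same color. Then
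$$(p,t)\sim(q,t)\to(q+p^{(j)},z)\sim(q+p^{(j)},z')\to(q,t')\sim(p,t').$$
So $\approx$ is folded with respect to the set of all legs, and Lemma 1 gives (B).

*Case 2: $n_1>a_d$.* Now a coordinate whose value is 0 can oscillate by any leg.

We prove (A) by making the coordinates zero one at a time. Suppose $k<d$ and the first $k-1$ coordinates are already 0. Choose an even walk in $T(n_k)$ from $x_k$ to 0, and follow it two steps at a time. If the next two steps have lengths $a_i$ and $a_j$, let the first $k-1$ coordinates oscillate by legs whose indices differ from $i$ and $j$. There are enough of these, because $k-1\le d-2$. In each of the two moves, give the unused legs to the last $d-k$ coordinates in nondecreasing order. Coordinate $l$ receives a leg at most $a_l$, so by (ii) the required step exists. This proves (A).

For (B), let
$$b=a_{d-1},\qquad c=a_d,\qquad g=\gcd(a_1,\ldots,a_{d-1}).$$
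We have $\gcd(g,c)=1$ and $c\ne1$, hence $0<g<c$. Let $[y,z]$ denote the $\sim$-class of the cell $(0,\ldots,0,y,z)$. For any $i\ne j$, an even walk of the $\{a_i,a_j\}$-leaper on the $n_{d-1}\times n_d$ board preserves $[y,z]$, because the first $d-2$ coordinates can oscillate by the other legs.

Both sides of this planar board are at least $2b$. Two moves of the $\{a_1,b\}$-leaper can change either coordinate by $2b$ while restoring the other, so $[y,z]$ depends only on $y$ and $z$ modulo $2b$. We use this to define $[y,z]$ for all integers $y$ and $z$. If $0<a_i<b$, Lemma 2 shows that the divisor $2\gcd(a_i,b)$ of $2b$ is also a period in each variable. Taking the greatest common divisor of all these periods, we find that
$$[y,z]\text{ depends only on $y$ and $z$ modulo }2g.\tag2$$

Choose $a$ among $a_1,\ldots,a_{d-1}$ so that $a/g$ is odd. Steps of length $a$ are always available in both coordinates, and $\pm a\equiv\pm g\pmod{2g}$ for all choices of sign. Thus every $\{g,c\}$-neighbor of a planar cell is congruent modulo $2g$ to an $\{a,c\}$-neighbor of the same cell. By (2), even walks of the $\{g,c\}$-leaper also preserve $[y,z]$.

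Suppose first that $a_1/g,\ldots,a_{d-1}/g$ are all odd. Then $g+c$ is odd, since the legs include both parities. We claim that $n_1\ge g+c$. Steps of lengths $a_1,\ldots,a_{d-1}$ preserve $x\bmod g$ and change the parity of $\lfloor x/g\rfloor$. If $n_1<g+c$, there are at most $g-1$ steps of length $c$ to connect the $g$ residue classes, so each of them is a bridge of $T(n_1)$. Every cycle then has even length, contrary to (iv). This proves the claim. The planar theorem now applies to the $\{g,c\}$-leaper on the $n_{d-1}\times n_d$ board, and it gives (B).

In the remaining situation, some leg $e$ among $a_1,\ldots,a_{d-1}$ is a multiple of $2g$. Comparing two $\{e,a\}$-neighbors of a cell shows that
$$[y+g,z]=[y,z+g]\qquad\text{for all $y$ and $z$.}\tag3$$
Let $y$ and $y'$ be $0$ and $c$, in either order, and let $0\le z<g$. The cell $(y,z+c)$ has $\{e,c\}$-neighbors of the forms $(y\pm e,z)$ and $(y',z+c\pm e)$. Hence
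$$[y,z]=[y',z+c].$$
The cell $(y',z)$ has $\{a,c\}$-neighbors of the forms $(y,z\pm a)$ and $(y'\pm a,z+c)$. Hence, by (3),
$$[y,z+g]=[y'+g,z+c]=[y',z+g+c].$$
The numbers $z$ and $z+g$ cover all residues modulo $2g$. Therefore
$$[0,t]=[c,t+c]=[0,t+2c]$$
for every integer $t$. Since $\gcd(2c,2g)=2$, we obtain (B). This finishes the induction and proves Theorem 1. $\square$

To make the theorem fully explicit, we need the least $n\ge2$ for which $T(n)$ is connected and not bipartite. Call this number $\mu$. The question of connectivity alone is a classical one about periods of words. Fine and Wilf [7] answered it for two lengths. For three or more, it is answered by subtractive algorithms of Castelli, Mignosi, and Restivo [8], Tijdeman and Zamboni [9], and Constantinescu and Ilie [10]. We use their reduction and carry one parity bit along with each length.

Let $L$ be a finite list of pairs $(b,\epsilon)$, where $b\ge0$ is a *length* and $\epsilon$ is a *weight* modulo 2. Let $T(n,L)$ be the multigraph on $\{0,\ldots,n-1\}$ in which each entry $(b,\epsilon)$ contributes an edge $\{x,x+b\}$ of weight $\epsilon$ for $0\le x<n-b$. Call it *good* if it is connected and has a closed walk of odd total weight. As before, if it is good for some $n\ge2$, it is good for all larger $n$. Let $\mu(L)$ be the least such $n$, or $\infty$ if there is none. Then $\mu=\mu(L)$ for the list $(a_1,1),\ldots,(a_d,1)$.

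**Theorem 2.** *Suppose the lengths in $L$ have greatest common divisor 1, and let $(r,\rho)$ be an entry of least positive length. If $r=1$, then*
$$\mu(L)=\max\bigl(2,\;1+\min\{\,b:(b,\epsilon)\in L,\ \epsilon\not\equiv b\rho\pmod 2\,\}\bigr),$$
*where $\min\emptyset=\infty$. If $r>1$, then*
$$\mu(L)=r+\max\bigl(r,\mu(L')\bigr),$$
*where $L'$ is obtained from $L$ by subtracting $(r,\rho)$ from every other entry of positive length.*

**Proof.** If $r=1$, the edges from $(r,\rho)$ form a spanning path. An edge from another entry $(b,\epsilon)$ closes a cycle of weight $\epsilon+b\rho$ with this path, and such an edge exists exactly when $n>b$. These cycles generate all cycles modulo 2, so the first formula follows.

Let $r>1$. If $2\le n<2r$, the point $\lfloor n/2\rfloor$ is adjacent to no other point, so we may assume $n\ge2r$. For every other entry $(b,\epsilon)$ with $b>0$, replace each of its edges $\{x,x+b\}$ by an edge $\{x,x+b-r\}$ of weight $\epsilon-\rho$. This does not affect goodness, because the edge $\{x+b-r,x+b\}$ of weight $\rho$ is present.

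Each of the top $r$ points is now attached to the remaining points by a single edge. Its only other edges are loops from entries of length 0, and copies of these occur at every point. Deleting the top $r$ points therefore does not affect goodness either, and it leaves exactly $T(n-r,L')$. $\square$

The recursion terminates, since it preserves the greatest common divisor and reduces the total length. For the $\{4,6,7\}$-leaper, for example, it visits the lists
$$(4,1),(6,1),(7,1);\qquad(4,1),(2,0),(3,0);\qquad(2,1),(2,0),(1,0),$$
whose values of $\mu$ are 9, 5, and 3.

Call a leaper *free* if its legs have odd sum and greatest common divisor 1, and at least one leg is even. By (i) and (iv), no other leaper has a connected board.

If $r$ is the least positive leg of a free leaper, then $\mu\le r+a_d\le2a_d$. Indeed, in $T(r+a_d)$ the steps of length $r$ connect each residue class modulo $r$, and every leg can be added to each of $0,\ldots,r-1$. So the graph is connected. A leg $b$ whose parity differs from that of $r$ gives either a loop or a closed walk $x\mapsto(x+r)\bmod(r+b)$ of odd length $r+b$.

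Thus every free leaper has a *unique* smallest connected board, with sides
$$m_i=\max(\mu,\,2a_i,\,a_{i+1}+1)\quad\text{for }i<d,\qquad m_d=2a_d.$$
In particular, its graph on a cube of side $n\ge2$ is connected if and only if $n\ge2a_d$. Here are some three-dimensional cases:

| legs | $\mu$ | smallest connected board |
|---|---|---|
| $0,1,2$ | 2 | $2\times3\times4$ |
| $0,2,3$ | 4 | $4\times4\times6$ |
| $1,2,2$ | 3 | $3\times4\times4$ |
| $1,2,4$ | 3 | $3\times5\times8$ |
| $2,3,6$ | 5 | $5\times7\times12$ |
| $4,6,7$ | 9 | $9\times12\times14$ |

A free $\{r,s\}$-leaper with $1\le r<s$ can be placed in $d\ge3$ dimensions by adding zero legs. Then $T(n)$ has loops, so only its connectivity matters. If $r=1$ we have $\mu=2$. If $r>1$, connectivity requires $n>s$ and $2n-r-s\ge n-1$. Conversely, $T(r+s-1)$ is connected, since apart from loops it is the cycle $T(r+s)$ with one point removed. So $\mu=r+s-1$. The smallest connected board is therefore
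$$2\times\cdots\times2\times(s+1)\times2s\quad\text{if }r=1,\qquad (r+s-1)\times\cdots\times(r+s-1)\times2s\quad\text{if }r>1.$$
The first formula agrees with [5] when $s=2$.

Knuth [2] also asked for the smallest boards whose leaper graphs are biconnected. The planar question is taken up in an appendix to Beluhov's paper [4], and we claim no novelty for that case. In the plane, connected leaper graphs are always biconnected. This fails in higher dimensions, but the only obstruction turns out to be a cell of degree 1.

**Theorem 3.** *Suppose the conditions of Theorem 1 hold. Then the leaper graph is biconnected if and only if*

(v) *$a_k<a_{k+1}$ and $n_k\ge a_k+a_{k+1}$ for some $k<d$.*

*If (v) fails, the graph has a vertex of degree 1.*

**Proof.** Suppose (v) fails. Then $a_1>0$, since otherwise (iii) would give (v) at the last zero leg. Consider the cell $(a_1-1,\ldots,a_d-1)$. If $a_i<a_d$, let $k$ be the last index with $a_k=a_i$. We have $n_i\le n_k<a_i+a_{k+1}$, so the $i$th coordinate of this cell has no step longer than $a_i$. The same is trivially true if $a_i=a_d$. Every move from this cell must therefore change each coordinate $i$ by exactly $a_i$, and each change must be upward. The cell has degree 1.

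For the converse we start in the plane. The proof of the next lemma uses a property of the square of side $r+s$ that is basic to [3] and [4].

**Lemma 3.** *Let $0\le r<s$, $m\ge r+s$, and $n\ge2s$, and assume $m\ge2s$ if $r=0$. Then every component of the $\{r,s\}$-leaper graph on the $m\times n$ board is biconnected.*

If $r=0$, the components are grids with both sides at least 2. Otherwise we may rescale so that $\gcd(r,s)=1$.

Each point of $T(r+s)$ has either one step of each length, or two of length $r$ and none of length $s$. It follows that every cell of the $(r+s)\times(r+s)$ board has degree 0 or 2, and every cell of the $(r+s)\times2s$ board has degree 2 or 3. Each edge of the latter board lies within a square of side $r+s$, hence on a cycle. A cut vertex of degree at most 3 would be incident with a bridge. So the lemma holds for the $(r+s)\times2s$ board.

Now enlarge the board one row or column at a time. By Lemma 2, the components at each stage are the whole board or its two color classes. Each new component is covered by two biconnected subgraphs, lying in two translates of the previous board, and they share at least two vertices. Hence it is biconnected. Lemma 3 is proved.

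Next we lift biconnected graphs into the $d$-dimensional leaper graph $G$. Declare some coordinates *active*, give them an equal number of legs, and let $H$ be a biconnected component of the resulting leaper graph. Let the other coordinates oscillate by the other legs, between positions $P$ and $P'$. Each edge $uu'$ of $H$ yields edges of $G$ from $(u,P)$ to $(u',P')$ and from $(u,P')$ to $(u',P)$. We call a component of the graph formed by these edges a *sheet*.

Sheets are biconnected. If $P=P'$, the sheet is a copy of $H$. Otherwise it is a component of the bipartite double cover of $H$. Two edges at one of its vertices project to two edges on a common cycle of $H$, and this cycle lifts to a cycle containing both of them.

Fix $k$ as in (v), and put $r=a_k$, $s=a_{k+1}$, $g=\gcd(r,s)$. If $r=0$, then (iv) forces $n_1\ge2s$. We will show by induction on $d\ge k+1$ that all components of $G$ are biconnected, assuming only that
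$$n_i\ge2a_i\ \text{ for all } i,\qquad n_k\ge r+s,\qquad n_1\ge2s\ \text{ if } r=0.\tag4$$

By Lemma 3, every cell lies on a *standard* sheet, in which coordinates $k$ and $k+1$ are active with legs $r$ and $s$, and every other coordinate $i$ oscillates by $a_i$. So all degrees are at least 2. It remains to fix a cell $v$ and show that its neighbors lie in a single component of $G-v$. We will use repeatedly the fact that the cells of any one sheet, apart from $v$, lie in a single component of $G-v$.

Suppose first that $d=k+1$. If $r=0$, the components of $G$ are $d$-dimensional grids with all sides at least 2, and these are biconnected. So let $r>0$.

Call two cells *twins* if they agree in the first $d-2$ coordinates and their last two coordinates are joined by an even $\{r,s\}$-walk. Each class of twins lies on a standard sheet. Given a neighbor $w$ of $v$, it is enough to find an edge $v'w'$ such that $v'\ne v$ is a twin of $v$ and $w'$ is a twin of $w$. For then $w$ lies in the component of $G-v$ that contains the other twins of $v$. (If $w'=v$, then $w$ is itself such a twin.)

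Let the move from $v$ to $w$ have steps of lengths $e$ and $f$ in the last two coordinates. Each of $e$ and $f$ is either $s$ or at most $r$. In the following four cases, Lemma 2 shows that the new endpoints are twins of the old ones.

- If $f=s$, change the last coordinate of $v$ by $\pm2g$, which is possible because $n_d\ge2s\ge4g$. From there take any step of length $s$, and keep the steps in the other coordinates.
- If $f\le r$ and $s\ge3g$, then $n_d-f\ge2s-r\ge4g$. Translate the edge by $\pm2g$ in the last coordinate.
- If $f\le r$, $(r,s)=(g,2g)$, and $e=s$, interchange the next-to-last coordinates of $v$ and $w$.
- If $f\le r$, $(r,s)=(g,2g)$, and $e\le r$, then $n_{d-1}-e\ge2g$ and $n_d-f\ge2g$. Translate the edge by $(\pm g,\pm g)$ in the last two coordinates.

This settles the case $d=k+1$.

Now let $d>k+1$, and put $c=a_d$. Let $N_p$ be the set of neighbors of $v$ that differ from $v$ by $c$ in coordinate $p$. Every neighbor belongs to some $N_p$, and $N_d$ is nonempty.

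Deleting coordinate $p$ and the leg $c$ preserves (4). By induction, each of the at most two steps of length $c$ at $v$ in coordinate $p$ therefore gives a sheet through $v$ in which all other coordinates are active. These sheets cover $N_p$. If there are two, they share a cell other than $v$, reached by two moves of the active coordinates. Thus each nonempty $N_p$ lies in a single component $K_p$ of $G-v$. We must show that $K_p=K_d$ whenever $p<d$ and $N_p$ is nonempty.

Let $S$ be a standard sheet through $v$. Let $S'$ be a sheet through $v$ obtained by interchanging the roles of coordinates $p$ and $d$, so that $p$ oscillates by $c$. Then $S-v\subseteq K_d$ and $S'-v\subseteq K_p$. If $p\notin\{k,k+1\}$, these sheets have the same active coordinates and legs. They again share a cell other than $v$, and we are done.

Otherwise let $\{p,q\}=\{k,k+1\}$. Write $v=(x,y,z;P)$, listing coordinates $q$, $p$, $d$ and then the rest. The active coordinates are $q,p$ in $S$ and $q,d$ in $S'$. In both sheets the rest oscillate between $P$ and $P'$. There are three possibilities.

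If $r=0$, let coordinates $p$ and $d$ go around a square of side $c$, while $q$ oscillates by $s$ and the rest oscillate as before. This gives a 4-cycle through $v$ that meets both $N_p$ and $N_d$.

If $r>0$ and $s\ge3g$, then $n_q\ge4g$. One of the cells $(x\pm2g,y,z;P)$ is on the board, and by Lemma 2 it belongs to both $S$ and $S'$.

Finally, let $(r,s)=(g,2g)$. Suppose coordinate $d$ oscillates between $z$ and $z'$ in $S$. Choose $x'=x\pm g$ within range. Since $n_d-c\ge c\ge2g$, we can also choose $h=\pm g$ so that $z+h$ and $z'+h$ are both within range. The cells
$$u_1=(x',y,z';P'),\qquad u_2=(x,y,z'+h;P'),\qquad u_3=(x',y,z+h;P)$$
are all different from $v$. Lemma 2 provides

- an odd walk from $v$ to $u_1$ in $S$;
- an even walk from $u_1$ to $u_2$ in a sheet with active coordinates $q,d$;
- an odd walk from $u_2$ to $u_3$ in a sheet with active coordinates $q,p$;
- an even walk from $u_3$ to $v$ in $S'$.

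Thus $u_1\in K_d$, $u_3\in K_p$, and all three cells lie in the same component of $G-v$. Hence $K_p=K_d$. $\square$

The minimal biconnected boards of a free leaper can now be read off. Either its smallest connected board already satisfies (v), or there is one minimal biconnected board for each $k$ with $a_k<a_{k+1}$, obtained by raising $m_k$ to $a_k+a_{k+1}$. For example, the $\{4,6,7\}$-leaper has a connected graph on the $9\times12\times14$ board, but the only neighbor of $(3,5,6)$ is $(7,11,13)$. Its minimal biconnected boards are $10\times12\times14$ and $9\times13\times14$.

The criteria in Theorems 1 and 3 can be tested in polynomial time even when the legs and sides are written in binary. Only (iv) needs comment. It says that the bipartite double cover of $T(n_1)$ is connected, and this cover is defined by at most $2d$ translations between intervals in a set of $2n_1$ integers. Agol, Hass, and Thurston [11] showed that the orbits of $j$ isometries between subintervals of $\{1,\ldots,N\}$ can be counted in time polynomial in $j\log N$.

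Some questions remain. Is the vertex connectivity of a connected leaper graph always equal to its minimum degree? Theorem 3 proves this when the minimum degree is at most 2, but we have not settled the general case. On a large cube, a positive answer would give connectivity $d!$ for every free leaper with distinct legs. It would also be good to know the diameters of the smallest connected boards, and which of those boards have Hamiltonian circuits.
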